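\documentclass[a4paper,12pt]{amsart}
\usepackage[right=2.5cm,left=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Cs}{{\rm cap}_s}
\newcommand{\ds}{d_{{\rm cap}_s}}
\newcommand{\eps}{\varepsilon}

\title[Stability for fractional capacities]{A short proof of the quantitative stability inequality for fractional capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cinti, Ognibene and Ruffini proved that the fractional isocapacitary deficit controls the power $3/s$ of the Fraenkel asymmetry. We give a short proof based on the Riesz rearrangement inequality alone. It lowers the exponent to $3$ and gives a constant in closed form. As complements, we deduce the sharp exponent $2$ and discuss the behaviour of the estimate as $s$ tends to $1$.
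\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among compact sets of given volume in $\R^n$, $n\ge3$, balls have the least Newtonian capacity. The stability problem for this inequality asks how close to a ball a set $\Omega$ must be if its capacity is almost minimal. Closeness is usually measured by the \emph{Fraenkel asymmetry}
\[
\A(\Omega)=\inf\left\{\frac{|\Omega\Delta B|}{|\Omega|}\colon B\text{ a ball},\ |B|=|\Omega|\right\}\in[0,2].
\]
Hall, Hayman and Weitsman \cite{HHW} conjectured that the excess of capacity controls $\A(\Omega)^2$. Fusco, Maggi and Pratelli \cite{FMP} obtained the exponent $4$ for general sets, and De Philippis, Marini and Mukoseeva \cite{DMM} proved the conjecture.

This paper concerns the fractional version of the problem. Let $s\in(0,1)$ and $n>2s$. The \emph{$s$-capacity} of a compact set $\Omega\subset\R^n$ is
\begin{equation}\label{eq:cap}
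\Cs(\Omega)=\inf\left\{[u]_s^2\colon u\in C_c^\infty(\R^n),\ u\ge1\text{ on }\Omega\right\},
\end{equation}
where
\[
[u]_s^2=\int_{\R^{2n}}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy.
\]
For unbounded closed sets see Section \ref{sec:cap}. Balls are again optimal, that is, the \emph{deficit}
\[
\ds(\Omega)=\frac{|\Omega|^{(2s-n)/n}\Cs(\Omega)}{|B|^{(2s-n)/n}\Cs(B)}-1,
\]
where $B$ is any closed ball, is nonnegative. Cinti, Ognibene and Ruffini \cite[Theorem 1.1]{COR} proved that it is bounded below by an explicit multiple of $\A(\Omega)^{3/s}$. Following Brasco, Cinti and Vita \cite{BCV}, they pass to the Caffarelli--Silvestre extension of the capacitary potential, apply the quantitative isoperimetric inequality \cite{FMP08,FiMP} to the level sets of its horizontal slices, and carry the information back to $\R^n$.

Recently Wang and Liu \cite{WL} reached the optimal exponent $2$ for $n\ge2$, by adapting the work of Guerra, Machado and Ramos \cite{GMR} and of Goldman, Novaga and Ruffini \cite{GNR} on Faber--Krahn inequalities. Their proof combines the tools above with differential inequalities for the asymmetry of the level sets. For the fractional P\'olya--Szeg\H{o} and Faber--Krahn inequalities, Banerjee and Pramanik \cite{BP} obtain stability without the extension, relying on the quantitative fractional isoperimetric inequality.

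Our purpose is to prove the theorem of \cite{COR} with no extension, no coarea formula, no capacitary potential and no previous stability result.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $n>2s$. Every closed set $\Omega\subset\R^n$ with $0<|\Omega|<\infty$ satisfies
\begin{equation}\label{eq:main}
\ds(\Omega)\ge C_{n,s}\,\A(\Omega)^3,\qquad\text{where}\quad C_{n,s}=\frac{s(1-s)(n-2s)^2}{10^9\,n^4\,40^n}.
\end{equation}
In particular, since $\A(\Omega)\le2$, we have $\ds(\Omega)\ge 2^{3-3/s}C_{n,s}\,\A(\Omega)^{3/s}$.
\end{theorem}

The whole proof is contained in Sections \ref{sec:pre} and \ref{sec:proof}. The last two sections are complements and are not needed for it. In the first, one further argument turns the same estimate into the theorem of \cite{WL}, including the case $n=1$.

\begin{theorem}\label{sharp}
Let $s\in(0,1)$ and $n>2s$. There is a computable constant $c_{n,s}>0$ such that $\ds(\Omega)\ge c_{n,s}\,\A(\Omega)^2$ for every closed set $\Omega\subset\R^n$ with $0<|\Omega|<\infty$.
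\end{theorem}

The constants in these two theorems tend to zero as $s\nearrow1$, whereas \cite[Corollary 1.3]{COR} gives an estimate that survives in the limit. For completeness we recover this additional property too. Here, and only here, we use the quantitative isoperimetric inequality, but we still avoid the extension.

\begin{proposition}\label{uniform}
Let $n\ge3$. There is a computable constant $c_n>0$ such that $\ds(\Omega)\ge c_n\,\A(\Omega)^{3/s}$ for every $s\in[1/2,1)$ and every closed set $\Omega\subset\R^n$ with $0<|\Omega|<\infty$.
\end{proposition}

\subsection{Strategy of the proof of Theorem \ref{main}}
Let $u$ be an almost optimal test function for $\Cs(\Omega)$ and let $u^*$ be its symmetric decreasing rearrangement. The deficit controls $[u]_s^2-[u^*]_s^2$. To bound this difference from below we use an idea introduced by Yan and Yao \cite[Lemma 2.1]{YY} for interaction energies: subtract from the kernel a quadratic one, so small that the remainder is still decreasing. The Riesz inequality takes care of the remainder. For the quadratic part one has the identity
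\begin{equation}\label{eq:variance}
\iint|x-y|^2\,d\rho(x)\,d\rho(y)=2\rho(\R^n)\int|x-b|^2\,d\rho(x),
\end{equation}
where $b$ is the barycenter of the measure $\rho$. The gain is therefore a difference of moments of inertia, which is easily estimated one level set at a time.

The lemma of Yan and Yao concerns densities supported in a fixed ball, while we have no bound on the diameter of $\Omega$. We thus truncate the quadratic kernel, and prove in Lemma \ref{lem:variance} that \eqref{eq:variance} survives truncation as an inequality, with no error term. This leads to
\[
\ds(\Omega)\gtrsim\int_{t_0}^1\A(\{u>t\})^2\,dt
\]
for a fixed $t_0<1$. We conclude with a dichotomy that goes back to Hansen and Nadirashvili \cite{HN} and is also used in \cite{COR}. Either the deficit is at least of order $\A(\Omega)$, or the sets $\{u>t\}$ stay close to $\Omega$ for $t$ in an interval whose length is of order $\A(\Omega)$.

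\section{Preliminaries}\label{sec:pre}

We denote by $B_r$ the open ball of radius $r$ centered at the origin, and we set
\[
\omega_n=|B_1|,\qquad \theta=\frac{n-2s}{n}\in(0,1),\qquad \kappa=\Cs(\overline{B_1}).
\]
By scaling, a closed ball of measure $m$ has capacity $\kappa\,(m/\omega_n)^\theta$.

\subsection{The fractional capacity}\label{sec:cap}
Let $X$ be the set of continuous, compactly supported functions $u\colon\R^n\to[0,1]$ with $[u]_s<\infty$. For compact $\Omega$,
\begin{equation}\label{eq:capX}
\Cs(\Omega)=\inf\left\{[u]_s^2\colon u\in X,\ u=1\text{ on }\Omega\right\}.
\end{equation}
Indeed, truncation and mollification do not increase the seminorm. A competitor in \eqref{eq:cap} can be truncated between $0$ and $1$, and if $u$ competes in \eqref{eq:capX}, then a fine enough mollification of $(1+\eps)u$ competes in \eqref{eq:cap}.

The deficit is well defined because $\kappa>0$, by the fractional Sobolev inequality. Testing with $\varphi(x)=\min\{1,(2-|x|)^+\}$ gives
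\begin{equation}\label{eq:kappa}
\kappa\le 2|B_2|\int_{\R^n}\frac{\min\{|z|,1\}^2}{|z|^{n+2s}}\,dz=\frac{2^n\,n\,\omega_n^2}{s(1-s)}.
\end{equation}

For an unbounded closed set we put $\Cs(\Omega)=\sup_r\Cs(\Omega\cap\overline{B_r})$, in agreement with \cite[Lemma 3.3]{COR}. Any other definition that is monotone under inclusion gives at least this value, so our results apply to it as well. Comparison with concentric balls shows that
\begin{equation}\label{eq:asym}
\big||E|\A(E)-|F|\A(F)\big|\le2|E\Delta F|.
\end{equation}
Hence both the measure and the asymmetry of $\Omega\cap\overline{B_r}$ converge to those of $\Omega$ as $r\to\infty$. By this and by scaling, it suffices to prove all our results for compact sets with $|\Omega|=\omega_n$.

\subsection{Radial rearrangements and the isocapacitary inequality}
Let $E^*$ be the open centered ball with the same measure as $E$. The rearrangement $u^*$ of $u\ge0$ is defined by $\{u^*>t\}=\{u>t\}^*$ for $t>0$, and it is continuous for $u\in X$. Given a nonincreasing function $k\colon(0,\infty)\to[0,\infty)$ with $\int_{\{|z|>1\}}k(|z|)\,dz<\infty$, write
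\begin{align*}
\langle f,g\rangle_k&=\int_{\R^{2n}}f(x)\,g(y)\,k(|x-y|)\,dx\,dy,\\
Q_k(u)&=\int_{\R^{2n}}|u(x)-u(y)|^2\,k(|x-y|)\,dx\,dy.
\end{align*}
The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} states that
\begin{equation}\label{eq:riesz}
\langle f,g\rangle_k\le\langle f^*,g^*\rangle_k
\end{equation}
for nonnegative measurable $f,g$ vanishing at infinity. If $k$ is bounded and $u\in X$, we can expand the square and use $\|u\|_{L^2}=\|u^*\|_{L^2}$ to get
\begin{equation}\label{eq:expand}
Q_k(u)-Q_k(u^*)=2\big(\langle u^*,u^*\rangle_k-\langle u,u\rangle_k\big)\ge0.
\end{equation}
By monotone convergence, $Q_k(u^*)\le Q_k(u)$ also for unbounded $k$. In particular $[u^*]_s\le[u]_s$, which is the fractional P\'olya--Szeg\H{o} inequality \cite{AL}, and $u^*\in X$.

If $u\in X$ and $0<t\le1$, then $\min\{u^*/t,1\}$ equals $1$ on a ball of measure $|\{u\ge t\}|$ and has seminorm at most $[u]_s/t$. Therefore
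\begin{equation}\label{eq:iso}
[u]_s^2\ge t^2\,\kappa\left(\frac{|\{u\ge t\}|}{\omega_n}\right)^{\theta}.
\end{equation}
For $t=1$ this gives the isocapacitary inequality $\ds\ge0$.

\section{Proof of the main result}\label{sec:proof}

From now on $\Omega$ is compact with $|\Omega|=\omega_n$, and $u\in X$ is any function equal to $1$ on $\Omega$. We define $\delta\ge0$ and $E_t$ by
\[
[u]_s^2=(1+\delta)\kappa,\qquad E_t=\{u>t\}.
\]
By \eqref{eq:capX}, $\ds(\Omega)$ is the infimum of $\delta$ over all such $u$, so it is enough to bound $\delta$ from below. Since $u^*=1$ on $\overline{B_1}$, we have $[u^*]_s^2\ge\kappa$, and thus
\begin{equation}\label{eq:gain}
[u]_s^2-[u^*]_s^2\le\kappa\delta.
\end{equation}
The first lemma says that the top level sets are not much larger than $\Omega$.

\begin{lemma}\label{lem:levels}
Let $0<\gamma\le1$ and $\delta\le\theta\gamma/6$. Then
\[
\omega_n\le|E_t|\le(1+\gamma)\,\omega_n\qquad\text{for }1-\theta\gamma/6\le t<1.
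\]
\end{lemma}
\begin{proof}
The lower bound holds because $\Omega\subset E_t$. By \eqref{eq:iso} and Bernoulli's inequality,
\[
\frac{|E_t|}{\omega_n}\le\left(\frac{1+\delta}{t^2}\right)^{1/\theta}\le\left(1-\frac{\theta\gamma}{6}\right)^{-3/\theta}\le\left(1-\frac\gamma2\right)^{-1}\le1+\gamma.\qedhere
\]
\end{proof}

The next two lemmas concern the truncated moment of inertia, whose weight is
\[
W(x)=\min\{|x|,2\}^2.
\]

\begin{lemma}\label{lem:variance}
For every probability measure $\rho$ on $\R^n$ there is $b\in\R^n$ such that
\[
J:=\iint\min\{|x-y|,20\}^2\,d\rho(x)\,d\rho(y)\ge2\int W(x-b)\,d\rho(x).
\]
\end{lemma}
\begin{proof}
If $J\ge8$, any $b$ will do. Otherwise $\int\min\{|x-y|,20\}^2\,d\rho(y)<8$ for some $x$, which we take as the origin. Then $\rho(B_4)\ge1/2$ by Chebyshev's inequality. Let $b$ be the barycenter of the restriction of $\rho$ to $B_{10}$, and set
\[
p=\rho(\R^n\setminus B_{10}),\qquad V=\int_{B_{10}}|x-b|^2\,d\rho\le\int_{B_{10}}|x|^2\,d\rho\le8.
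\]
By \eqref{eq:variance}, the pairs in $B_{10}\times B_{10}$ contribute $2(1-p)V$ to $J$. The pairs with one point in $B_4$ and the other outside $B_{10}$ contribute at least $2\cdot\frac12\cdot p\cdot6^2=36p$. Hence
\[
J\ge2V+(36-2V)p\ge2(V+4p)\ge2\int W(x-b)\,d\rho(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bathtub}
If $E$ is measurable and $\omega_n\le|E|\le2\omega_n$, then
\[
\int_EW\,dx-\int_{E^*}W\,dx\ge\frac{|E\setminus E^*|^2}{4n\omega_n}.
\]
\end{lemma}
\begin{proof}
Write $E^*=B_a$, so that $1\le a\le a^n\le2$, and let $m=|E\setminus B_a|=|B_a\setminus E|$. Since $W\ge a^2$ outside $B_a$, the left-hand side is at least
\[
\int_{B_a\setminus E}(a^2-|x|^2)\,dx\ge\int_{B_a\setminus E}(a-|x|)\,dx\ge\int_0^\infty(m-2n\omega_n\lambda)^+\,d\lambda=\frac{m^2}{4n\omega_n}.
\]
In the second inequality we used that the shell $\{0<a-|x|\le\lambda\}$ has measure at most $2n\omega_n\lambda$.
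\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:key}
Let $\delta\le\theta/6$ and $t_0=1-\theta/6$. After a translation of $\Omega$ and $u$,
\begin{equation}\label{eq:key}
\kappa\delta\ge\frac{\theta}{12\,n\,20^{n+4}}\int_{t_0}^1|E_t\setminus E_t^*|^2\,dt.
\end{equation}
\end{proposition}
\begin{proof}
Let $k(r)=20^2-\min\{r,20\}^2$ and $c=\frac12\,20^{-n-4}$. For $0<r<20$ we have $2cr\le r^{-n-2s-1}$. Hence the kernel $r^{-n-2s}-c\,k(r)$ is nonincreasing on $(0,\infty)$, and therefore nonnegative. Rearrangement does not increase its quadratic form, so \eqref{eq:gain} and \eqref{eq:expand} give
\[
\kappa\delta\ge c\,\big(Q_k(u)-Q_k(u^*)\big)=2c\,\big(\langle u^*,u^*\rangle_k-\langle u,u\rangle_k\big).
\]
Write $u=f+g$ with $f=(u-t_0)^+$ and $g=\min\{u,t_0\}$, and note that $u^*=f^*+g^*$. Applying \eqref{eq:riesz} to the pairs $(f,g)$ and $(g,g)$, we get
\begin{equation}\label{eq:top}
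\kappa\delta\ge2c\,\big(\langle f^*,f^*\rangle_k-\langle f,f\rangle_k\big).
\end{equation}
Let $m=\int f\,dx$. Since $f=\theta/6$ on $\Omega$, we have $m\ge\theta\omega_n/6$. We apply Lemma \ref{lem:variance} to $\rho=f\,dx/m$ and translate so that $b=0$. This yields
\[
\langle f,f\rangle_k\le20^2m^2-2m\int_{\R^n}fW\,dx.
\]
By Lemma \ref{lem:levels} with $\gamma=1$, we have $\omega_n\le|E_t|\le2\omega_n$ for $t_0\le t<1$. In particular the radial function $f^*$ vanishes outside $B_2$. The truncations then have no effect on it, and \eqref{eq:variance} gives
\[
\langle f^*,f^*\rangle_k=20^2m^2-2m\int_{\R^n}f^*W\,dx.
\]
Inserting these two relations in \eqref{eq:top}, and using the layer cake formula and Lemma \ref{lem:bathtub}, we obtain
\[
\kappa\delta\ge4cm\int_{t_0}^1\left(\int_{E_t}W\,dx-\int_{E_t^*}W\,dx\right)dt\ge\frac{c\,\theta}{6n}\int_{t_0}^1|E_t\setminus E_t^*|^2\,dt.\qedhere
\]
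\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\A=\A(\Omega)$ and assume $\A>0$. We show that $\delta\ge C_{n,s}\A^3$.

\smallskip
\noindent\underline{Case $\delta>\theta\A/24$.} Since $\A\le2$, we have $\delta\ge\theta\A^3/96\ge C_{n,s}\A^3$.

\smallskip
\noindent\underline{Case $\delta\le\theta\A/24$.} We translate as in Proposition \ref{prop:key}. Let $1-\theta\A/24\le t<1$. Lemma \ref{lem:levels} with $\gamma=\A/4$ gives $|E_t^*\setminus B_1|\le\omega_n\A/4$, while $|\Omega\setminus B_1|=\frac12|\Omega\Delta B_1|\ge\omega_n\A/2$. As $\Omega\subset E_t$, it follows that
\[
|E_t\setminus E_t^*|\ge|\Omega\setminus B_1|-|E_t^*\setminus B_1|\ge\frac{\omega_n\A}{4}.
\]
We keep only these levels in \eqref{eq:key} and use \eqref{eq:kappa}. Since $12\cdot24\cdot16\cdot20^4<10^9$, we conclude that
\[
\delta\ge\frac{\theta}{12\,n\,20^{n+4}}\cdot\frac{\theta\A}{24}\cdot\frac{\A^2}{16}\cdot\frac{\omega_n^2}{\kappa}\ge\frac{s(1-s)\,\theta^2}{10^9\,n^2\,40^n}\,\A^3=C_{n,s}\A^3.\qedhere
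\]
\end{proof}

\section{The sharp exponent}\label{sec:sharp}

We lost a power of $\A$ by keeping only a short interval of levels in \eqref{eq:key}. To use all of them, we compare $u$ with $\max\{u,u^*\}$. In this section $c$ and $C$ denote positive computable constants depending only on $n$ and $s$.

We now need the capacitary potential $U$ of $\overline{B_1}$. It is the element of least norm in the closure, with respect to $[\,\cdot\,]_s$, of the affine space of functions $v\in C_c(\R^n)$ with $[v]_s<\infty$ and $v=1$ on $\overline{B_1}$. Thus $[U]_s^2=\kappa$ and, by orthogonality, $[v-U]_s^2=[v]_s^2-\kappa$ for every such $v$. It is classical \cite{BGR} that $U=1$ on $B_1$ and
\[
1-U(x)=\frac{\Gamma(n/2)}{\Gamma(s)\Gamma(n/2-s)}\int_0^{|x|^2-1}\frac{\sigma^{s-1}}{(1+\sigma)^{n/2}}\,d\sigma\qquad\text{for }|x|\ge1.
\]
In particular $U$ is continuous and radially nonincreasing, and
\begin{equation}\label{eq:hopf}
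1-U(x)\ge c\,(|x|-1)^s\qquad\text{for }1\le|x|\le2.
\end{equation}
The following Hardy-type bound is proved as in \cite[Lemma 5.2]{WL}.

\begin{lemma}\label{lem:shell}
If $v\in X$ equals $1$ on $\overline{B_1}$ and $0<\eta\le1$, then
\[
\int_{B_{1+\eta}}|v-U|\,dx\le C\eta^{s+1/2}\big([v]_s^2-\kappa\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The function $v-U$ vanishes on $B_1$. For $x$ in the shell $S=B_{1+\eta}\setminus B_1$, the ball of radius $\eta$ centered at $(1-\eta)x/|x|$ lies in $B_1$ and within distance $3\eta$ of $x$. Hence
\[
[v]_s^2-\kappa=[v-U]_s^2\ge\omega_n\eta^n(3\eta)^{-n-2s}\int_S|v-U|^2\,dx.
\]
We conclude by the Cauchy--Schwarz inequality, since $|S|\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
As $\A(\Omega)\le2$, we may assume $\delta\le\theta/6$. Translate as in Proposition \ref{prop:key} and let $\eps=|\Omega\setminus B_1|/\omega_n\in[0,1]$. Since $\A(\Omega)\le2\eps$, it suffices to prove that $\eps\le C\sqrt\delta$.

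The functions $v=\max\{u,u^*\}$ and $w=\min\{u,u^*\}$ equal $1$ on sets of measure $(1+\eps)\omega_n$ and $(1-\eps)\omega_n$ respectively. The pointwise inequality behind the strong subadditivity of capacities,
\[
|v(x)-v(y)|^2+|w(x)-w(y)|^2\le|u(x)-u(y)|^2+|u^*(x)-u^*(y)|^2,
\]
gives $[v]_s^2+[w]_s^2\le2(1+\delta)\kappa$. Moreover $[w]_s^2\ge(1-\eps)^\theta\kappa$ by \eqref{eq:iso}, and
\[
(1+\eps)^\theta+(1-\eps)^\theta\ge2(1-\eps^2)^{\theta/2}\ge2-2\eps^2.
\]
Therefore $[v]_s^2\le\big((1+\eps)^\theta+2\delta+2\eps^2\big)\kappa$. The function $\tilde v(x)=v^*\big((1+\eps)^{1/n}x\big)$ equals $1$ on $\overline{B_1}$ and, by scaling, satisfies
\begin{equation}\label{eq:vtilde}
[\tilde v]_s^2-\kappa\le2\kappa\,(\delta+\eps^2).
\end{equation}

Let $T$ be the value of $U$ on $\partial B_{1+\eta}$, where $\eta\in(0,1]$ is so small that $T\ge t_0$. By \eqref{eq:hopf},
\[
M:=\int_{\R^n}(U-T)^+\,dx=\int_{B_{1+\eta}}(U-T)\,dx\ge\omega_n(1-T)\ge c\,\eta^s.
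\]
We estimate $\int(v-T)^+\,dx$ in two ways, with constants independent of $\eta$. On the one hand, Lemma \ref{lem:shell} and \eqref{eq:vtilde} give
\[
\int_{\R^n}(v-T)^+\,dx=(1+\eps)\int_{\R^n}(\tilde v-T)^+\,dx\ge(1+\eps)M-C\eta^{s+1/2}\big(\sqrt\delta+\eps\big).
\]
On the other hand, $\{v>t\}=E_t\cup E_t^*$, and $(u^*-T)^+$ vanishes outside $B_2$ by Lemma \ref{lem:levels}. Applying Lemma \ref{lem:shell} to $u^*$ on $B_2$, and \eqref{eq:key} with the Cauchy--Schwarz inequality, we find
\[
\int_{\R^n}(v-T)^+\,dx=\int_{B_2}(u^*-T)^+\,dx+\int_T^1|E_t\setminus E_t^*|\,dt\le M+C\sqrt\delta.
\]
Together these bounds give $c\,\eta^s\eps\le C\eta^{s+1/2}\eps+C\sqrt\delta$. We fix $\eta=\eta(n,s)$ so small that also $C\eta^{1/2}\le c/2$, and obtain $\eps\le C\sqrt\delta$.
\end{proof}

\section{\texorpdfstring{Asymptotics as $s\nearrow1$}{Asymptotics as s tends to 1}}

Proposition \ref{prop:key} uses only the long-range part of the kernel, which becomes negligible as $s\nearrow1$. To prove Proposition \ref{uniform} we follow instead the scheme of \cite{BCV,COR}, with the extension replaced by the classical $K$-functional of interpolation theory. Here $c$ and $C$ are positive computable constants depending only on $n$.

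We use the following consequence of the coarea formula and the quantitative isoperimetric inequality. If $v\in H^1(\R^n)$ is nonnegative, continuous and vanishes at infinity, and $\mu(t)=|\{v>t\}|$, then
\begin{equation}\label{eq:boost}
\|\nabla v\|_{L^2}^2-\|\nabla v^*\|_{L^2}^2\ge c\int_0^{\max v}\frac{\mu(t)^{2-2/n}\,\A(\{v>t\})^2}{-\mu'(t)}\,dt.
\end{equation}
This is \cite[Lemma 2.9]{BD}, applied to $(v-\eps)^+$ with $\eps\to0$.

\begin{proof}[Proof of Proposition \ref{uniform}]
Note that $\theta\ge1/3$. Let $\A=\A(\Omega)>0$, $\gamma=\A/16$ and $\tau=\theta\gamma/24$. We may assume $\delta\le\theta\gamma/6$, since otherwise $\delta\ge c\A\ge c\,2^{-5}\A^{3/s}$.

The energy $\E(u)=\int|\xi|^{2s}|\hat u|^2\,d\xi$, with the unitary Fourier transform, is a constant multiple of $[u]_s^2$. In this normalization the capacity of $\overline{B_1}$ is at most $\|\varphi\|_{H^1}^2$, with $\varphi$ as in Section \ref{sec:cap}. Hence $\E(u)\le C$ and, by \eqref{eq:gain}, $\E(u)-\E(u^*)\le C\delta$. For $\lambda>0$, Plancherel's theorem gives
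\[
K_\lambda(u):=\min_{v\in H^1(\R^n)}\left\{\|\nabla v\|_{L^2}^2+\lambda\|u-v\|_{L^2}^2\right\}=\int_{\R^n}\frac{\lambda|\xi|^2}{\lambda+|\xi|^2}\,|\hat u|^2\,d\xi,
\]
and consequently
\begin{equation}\label{eq:K}
K_\lambda(u)\le\lambda^{1-s}\E(u),\qquad \E(u)=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{s-2}K_\lambda(u)\,d\lambda.
\end{equation}
The minimizer $v=\lambda(\lambda-\Delta)^{-1}u$ is nonnegative, continuous and vanishes at infinity. Using $v^*$ as a competitor for $K_\lambda(u^*)$, together with $\|u^*-v^*\|_{L^2}\le\|u-v\|_{L^2}$ (see \cite[Theorem 3.5]{LL}), we get
\begin{equation}\label{eq:Kgain}
K_\lambda(u)-K_\lambda(u^*)\ge\|\nabla v\|_{L^2}^2-\|\nabla v^*\|_{L^2}^2\ge0.
\end{equation}

Define $\lambda_0$ by $\lambda_0^{-s}\E(u)=\gamma\omega_n\tau^2$, so that $\lambda_0^{-s}\ge c\A^3$, and let $\lambda\ge\lambda_0$. By \eqref{eq:K} we have $\|u-v\|_{L^2}^2\le\gamma\omega_n\tau^2$, so the set $Z=\{|u-v|\ge\tau\}$ has measure at most $\gamma\omega_n$. For $1-3\tau\le t\le1-\tau$,
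\[
\Omega\setminus Z\subset\{v>t\}\subset E_{1-4\tau}\cup Z,
\]
and Lemma \ref{lem:levels} gives $|\{v>t\}\Delta\Omega|\le2\gamma\omega_n$. For these $t$ we thus have $|\mu(t)-\omega_n|\le2\gamma\omega_n$ and, by \eqref{eq:asym}, $\mu(t)\A(\{v>t\})\ge\frac34\omega_n\A$. Now \eqref{eq:boost}, \eqref{eq:Kgain} and the Cauchy--Schwarz inequality yield
\[
K_\lambda(u)-K_\lambda(u^*)\ge c\A^2\int_{1-3\tau}^{1-\tau}\frac{dt}{-\mu'(t)}\ge c\A^2\,\frac{(2\tau)^2}{4\gamma\omega_n}\ge c\A^3.
\]
Finally we integrate in $\lambda$ by means of \eqref{eq:K}, discarding $\lambda<\lambda_0$ thanks to \eqref{eq:Kgain}:
\[
C\delta\ge\E(u)-\E(u^*)\ge c\,\frac{\sin\pi s}{\pi(1-s)}\,\lambda_0^{s-1}\A^3\ge c\,\A^{3/s}.
\]
In the last step we used that $\sin\pi s\ge2(1-s)$ and $(1-s)/s\le1$ for $s\in[1/2,1)$.
\end{proof}

\end{document}
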